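\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{con}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tmu}{\widetilde\mu}

\begin{document}

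\title[Multilinear mixed weak-type inequalities]{A characterization of the mixed weak-type inequalities for multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vec w=(w_1,\dots,w_m)\in A_{\vec 1}$, let $\nu=(w_1\cdots w_m)^{1/m}$, and let $v$ be a weight with $\log v\in\BMO$. We find a necessary and sufficient condition on the weights for the estimate
\[
\Big\|\frac{T(\vec f\,)}{v}\Big\|_{L^{\frac1m,\infty}(\nu v^{\frac1m})}\le C\prod_{i=1}^m\|f_i\|_{L^1(w_i)}
\]
to hold for every multilinear Calder\'on--Zygmund operator $T$ or, equivalently, for the multi(sub)linear maximal function. In particular, the estimate holds if there is an $N\ge0$ such that $\nu v^{1/m}w_j^{-N}\in A_\infty$ for all $j$. This hypothesis contains the two sufficient conditions of Li, Ombrosi and Picardi, and it improves the theorem of Li, Ombrosi and P\'erez when $m=1$. It is also necessary if the estimate is required for all the powers $v^\theta$, $0\le\theta\le1$.

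We disprove the conjecture of Li, Ombrosi and Picardi that $v^{1/m}\in A_\infty$ suffices, and we determine for which of these weights $v$ its conclusion is true. A vector-valued extension is included.
\end{abstract}

\keywords{mixed weighted inequalities, multilinear operators, sparse families.}

\maketitle

\section{Introduction}

Let $M$ be the Hardy--Littlewood maximal operator. A theorem of E. Sawyer \cite{S} from 1985 says that on the real line, for $u,v\in A_1$ and $T=M$,
\begin{equation}\label{lin}
\Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\le C\,\|f\|_{L^1(u)}.
\end{equation}
(It is customary to write $fv$ in place of $f$.) D. Cruz-Uribe, J. M. Martell and C. P\'erez \cite{CMP} obtained \eqref{lin} in $\R^n$, for $M$ and for Calder\'on--Zygmund operators, when $u\in A_1$ and either $v\in A_1$ or $uv\in A_\infty$. They asked whether $v\in A_\infty$ is enough, and K. Li, S. Ombrosi and C. P\'erez showed that it is.

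\begin{theorem}[\cite{LOP}]\label{thLOP}
If $u\in A_1$ and $v\in A_\infty$, then \eqref{lin} holds for $M$ and for all Calder\'on--Zygmund operators.
\end{theorem}

For bounds on the constant see \cite{OPR,LOP,CRR}. Outside $A_\infty$ the picture has been incomplete. The inequality is true for $u\in A_1$ and $v=|x|^{-nr}$ with $r>1$, and false for $u=1$ and $v=|x|^{-n}$; see \cite{AM,MOS,OP}. These weights belong to the class considered by Ombrosi and P\'erez \cite{OP}, which consists of the $v$ such that $v^\delta\in A_\infty$ for some $\delta>0$, that is, $\log v\in\BMO$. We shall work in this class.

\bigskip

We turn to the multilinear setting. Following L. Grafakos and R. Torres \cite{GT}, an $m$-linear Calder\'on--Zygmund operator is an $m$-linear operator which is bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ for some $1\le q_i<\infty$ with $\frac1q=\sum\frac1{q_i}$, and which is given off the diagonal by a kernel with the standard size and H\"older estimates. A. Lerner, S. Ombrosi, C. P\'erez, R. Torres and R. Trujillo-Gonz\'alez \cite{LOPTT} showed that these operators are controlled by
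\[
\cM(\vec f\,)(x)=\sup_{Q\ni x}\prod_{i=1}^m\av{|f_i|}_Q,\qquad \av f_Q=\frac1{|Q|}\int_Qf .
\]
For us a weight is a measurable function which is positive and finite almost everywhere; it need not be locally integrable. Given $\vec w=(w_1,\dots,w_m)$ we always write $\nu=(w_1\cdots w_m)^{1/m}$. The condition $\vec w\in A_{\vec1}$ means that
\begin{equation}\label{A1}
\av\nu_Q\le C\prod_{i=1}^m\big(\inf_Qw_i\big)^{\frac1m}\qquad\text{for all cubes }Q,
\end{equation}
where $\inf$ is the essential infimum. It holds if and only if $\nu\in A_1$ and $w_i^{1/m}\in A_1$ for all $i$ \cite[Theorem 3.6]{LOPTT}. The multilinear form of \eqref{lin} is
\begin{equation}\label{mix}
\Big\|\frac{T(\vec f\,)}{v}\Big\|_{L^{\frac1m,\infty}(\nu v^{\frac1m})}\le C\prod_{i=1}^m\|f_i\|_{L^1(w_i)} .
\end{equation}
It is enough to consider bounded, compactly supported $f_i\in L^1(w_i)$, and we do so. When $v=1$ and $T=\cM$, this estimate characterizes $A_{\vec1}$ \cite{LOPTT}. For general $v$, K. Li, S. Ombrosi and M. B. Picardi proved the following theorem.

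\begin{theorem}[\cite{LOPi}]\label{thLOPi}
Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $\vec w\in A_{\vec1}$ and $\nu v^{1/m}\in A_\infty$;
\item $w_1,\dots,w_m\in A_1$ and $v\in A_\infty$.
\end{enumerate}
Then \eqref{mix} holds for $\cM$ and for all $m$-linear Calder\'on--Zygmund operators. Under {\rm(ii)} it also holds for $\prod_iMf_i$.
\end{theorem}

Neither hypothesis implies the other, and the same authors proposed a common generalization.

\begin{con}[\cite{LOPi}]\label{conj}
If $\vec w\in A_{\vec1}$ and $v^{1/m}\in A_\infty$, then \eqref{mix} holds for $\cM$.
\end{con}

Theorem \ref{thLOPi} has since been extended to fractional operators by Picardi \cite{Pi}, and in part to Lorentz spaces by P\'erez and E. Roure-Perdices \cite{PR}. As far as we know, (i) and (ii) have remained the most general hypotheses for \eqref{mix}, apart from the power weights treated in \cite{OP}, and the conjecture has remained open.

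The conjecture is false, even for $v\in A_1$. Take $n=1$, $m=2$ and
\[
w_1=1,\qquad w_2=|x|^{-3/2},\qquad v=|x|^{-1/2}.
\]
Then $\vec w\in A_{\vec1}$ and $\nu v^{1/2}=|x|^{-1}$. Let $f_1=\chi_{(0,1)}$ and $f_2(x)=|x|^{1/2}\chi_{(1,L)}(x)$. For $2<x<L$, averaging over $(0,x)$ gives $\cM(\vec f\,)(x)\ge\frac23x^{-2}(x^{3/2}-1)>\frac13v(x)$. So the left side of \eqref{mix} is at least $\frac13(\log\frac L2)^2$, while the right side is $C\log L$. The same computation works for the bounded weights obtained by changing $|x|$ to $\max(1,|x|)$.

Our purpose is to decide exactly when \eqref{mix} holds. If $\log\mu$ is locally integrable, we put
\[
\mu_Q=\exp\av{\log\mu}_Q,\qquad \tmu(Q)=\mu_Q\,|Q| .
\]
For $\mu\in A_\infty$ the number $\tmu(Q)$ is comparable to $\mu(Q)=\int_Q\mu$, but it stays finite for much more singular weights. A family $\cS$ of cubes is \emph{sparse} if it is contained in a dyadic lattice (in the sense of \cite{LN}) and there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge\frac12|Q|$.

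\begin{definition}\label{defP}
Let $w$ be a weight such that $w^\delta\in A_1$ for some $\delta>0$. A family $\cS$ of cubes is \emph{$w$-flat} if $\inf_Qw\le2\inf_Pw$ for all $P,Q\in\cS$. We write $\mu\in\cP(w)$ if $\log\mu\in\BMO$ and there is a constant $C_\mu$ such that every finite, sparse, $w$-flat family $\cS$ has a subfamily $\cS'$ of pairwise disjoint cubes with
\[
\sum_{Q\in\cS}\tmu(Q)\le C_\mu\sum_{Q\in\cS'}\tmu(Q).
\]
\end{definition}

If $\mu\in A_\infty$, the maximal cubes of $\cS$ will do. The definition is more general in two ways: $\cS'$ may be any disjoint subfamily, and only flat families are tested. The main result of the paper is the following.

\begin{theorem}\label{main}
Let $m\ge1$, $\vec w\in A_{\vec1}$ and $\log v\in\BMO$. The following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item The estimate \eqref{mix} holds for $\cM$.
\item The estimate \eqref{mix} holds for every $m$-linear Calder\'on--Zygmund operator $T$, with a constant that may depend on $T$.
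\item For each $j=1,\dots,m$, the linear estimate \eqref{lin} holds for $M$ with the pair of weights
\[
u_j=w_j^{\frac1m},\qquad v_j=\Big(v\prod_{i\ne j}w_i\Big)^{\frac1m}.
\]
\item $\nu v^{1/m}\in\cP(w_j)$ for each $j=1,\dots,m$.
\end{enumerate}
If $w_1,\dots,w_m\in A_1$, they are also equivalent to
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{4}
\item The estimate \eqref{mix} holds for $\prod_iMf_i$.
\end{enumerate}
\end{theorem}

The assumption $\log v\in\BMO$ is satisfied in Theorem \ref{thLOPi} and in Conjecture \ref{conj}. To our knowledge the characterization is new also for $m=1$. Our second theorem gives a sufficient condition in terms of Muckenhoupt classes alone, and says in what sense it cannot be improved.

\begin{theorem}\label{expl}
Let $m\ge1$ and $\vec w\in A_{\vec1}$. Suppose that there is an $N\ge0$ such that
\begin{equation}\label{H}
\nu\,v^{\frac1m}\,w_j^{-N}\in A_\infty\qquad\text{for }j=1,\dots,m .
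\end{equation}
Then \eqref{mix} holds for $\cM$ and for every $m$-linear Calder\'on--Zygmund operator, and it remains true when $v$ is replaced by $v^\theta$, $0\le\theta\le1$.

Conversely, if $\log v\in\BMO$ and \eqref{mix} holds for $\cM$ with $v^\theta$ in place of $v$ for every $\theta\in[0,1]$, then \eqref{H} holds for some $N\ge0$.
\end{theorem}

\begin{Remark}
Hypothesis (i) of Theorem \ref{thLOPi} is \eqref{H} with $N=0$. Hypothesis (ii) implies \eqref{H} with $N=1/m$, because $v_j$ is then a geometric mean of $m$ weights in $A_\infty$. Thus \eqref{H} provides the unified condition sought in \cite{LOPi}. For $m=1$ we obtain \eqref{lin} whenever $u\in A_1$ and $v=u^N\sigma$, with $\sigma\in A_\infty$ and $N$ arbitrarily large. Theorem \ref{thLOP} is the case $N=0$.
\end{Remark}

For power weights the answer takes a simple form.

\begin{cor}\label{power}
Let $w_i=|x|^{-a_i}$, where $a_i\ge0$ and $a_1+\dots+a_m<mn$, and let $v=|x|^{-b}$, $b\in\R$. Statements {\rm(a)--(d)} fail if $a_1+\dots+a_m+b=mn$ and $\min_ia_i=0$. They hold in all other cases.
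\end{cor}

For every $m\ge2$ this gives two counterexamples to Conjecture \ref{conj}. With $(a_i)=(0,\dots,0,mn-\frac n2)$ and $b=\frac n2$ we have $v\in A_1$. With $(a_i)=(0,\frac n2,\dots,\frac n2)$ and $b=\frac{(m+1)n}2$ all the $w_i$ and $v^{1/m}$ are in $A_1$. The next corollary corrects the conjecture, and gives the exact class of $v$ in case (ii) of Theorem \ref{thLOPi}.

\begin{cor}\label{univ}
Let $m\ge2$ and $v^{1/m}\in A_\infty$.
\begin{enumerate}[\rm(1)]
\item Statements {\rm(a)--(d)} hold for every $\vec w\in A_{\vec1}$ if and only if $v^s\in A_\infty$ for all $s>0$.
\item Statements {\rm(a)--(e)} hold for all $w_1,\dots,w_m\in A_1$ if and only if $v^s\in A_\infty$ for all $0<s<1$.
\end{enumerate}
\end{cor}

Finally, it was conjectured in the introduction of \cite{LOP} that if \eqref{lin} holds for $M$ with $u=1$, then it holds with the same $v$ for every $u\in A_1$. The answer depends on the regularity of $v$.

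\begin{cor}\label{LOPconj}
If $\log v\in\BMO$ and \eqref{lin} holds for $M$ with $u=1$, then it holds for $M$ with every $u\in A_1$. For general weights $v$ this implication is false.
\end{cor}

We do not characterize \eqref{mix} when $\log v\notin\BMO$, and we do not claim that (d) is necessary for one given singular integral, such as a Riesz transform.

The proofs do not use Theorems \ref{thLOP} and \ref{thLOPi}, but they borrow an idea from \cite{LOP,LOPi}: cubes are sorted by the ratio between the size of $v$ and the averages of the $f_i$, and an exponential decay in this ratio is exploited. Sparse domination was applied to mixed inequalities in \cite{CRR,PR}, and splitting a sparse family according to the size of the averages is a standard device in endpoint estimates, see \cite{DLR}. The implication (a)$\Rightarrow$(b) can also be deduced from the extrapolation theorem of \cite{OP}. The new ingredients are the class $\cP(w)$, the proof of its necessity, and Lemma \ref{boundary}, on which the converse in Theorem \ref{expl} rests.

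\bigskip

Theorem \ref{main} is proved in Section 2 and Theorem \ref{expl} in Section 3. Section 4 contains the proofs of the corollaries, and Section 5 a vector-valued extension. The counterexample announced in Corollary \ref{LOPconj} is constructed in Appendix A.

\section{Proof of Theorem \ref{main}}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the cubes, families and functions involved, and $A\approx B$ if $A\lesssim B\lesssim A$. The letter $w$ always denotes a weight with $w^\delta\in A_1$ for some $\delta>0$; in particular $\log w\in\BMO$. Note that $(\sigma\tau^s)_Q=\sigma_Q\tau_Q^s$, and that $\sigma_Q\le\av\sigma_Q$ by Jensen's inequality. We begin with some known facts on weights.

\begin{lemma}\label{weights}
\
\begin{enumerate}[\rm(a)]
\item A weight $\sigma$ with locally integrable logarithm is in $A_\infty$ if and only if $\av\sigma_Q\lesssim\sigma_Q$ for all cubes $Q$.
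\item If $\sigma,\tau\in A_\infty$ and $0\le\theta\le1$, then $\sigma^\theta\tau^{1-\theta}\in A_\infty$.
\item We have $\inf_Qw\le w_Q\lesssim\inf_Qw$. If $\sigma\in A_\infty$ and $N\ge0$, then $\sigma w^{-N}\in A_\infty$.
\item If $\sigma\in A_\infty$ and $b\in\BMO$, then $\sigma^p\in A_\infty$ for some $p>1$, and $\sigma e^{tb}\in A_\infty$ for all small $|t|$.
\item Every $\sigma\in A_\infty$ can be written as $\rho\rho_0^{-N}$ with $\rho,\rho_0\in A_1$ and $N\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the reverse Jensen characterization of $A_\infty$ and (e) is Jones' factorization theorem; see \cite[Chapter IV]{GCRF}. Part (b) follows from (a) and H\"older's inequality. For (c), we have $w_Q\le\av{w^\delta}_Q^{1/\delta}\lesssim\inf_Qw$, and hence $\av{\sigma w^{-N}}_Q\le\av\sigma_Q(\inf_Qw)^{-N}\lesssim(\sigma w^{-N})_Q$. For (d), the reverse H\"older inequality and (a) give $\sigma^p\in A_\infty$, while the John--Nirenberg inequality and (a) give $e^{tp'b}\in A_\infty$ for small $|t|$. Now use (b).
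\end{proof}

\begin{lemma}\label{propP}
\
\begin{enumerate}[\rm(a)]
\item $\cP(w^s)=\cP(w)$ for every $s>0$.
\item If $\mu\in\cP(w)$ and $N\in\R$, then $\mu w^N\in\cP(w)$.
\item $A_\infty\subset\cP(1)\subset\cP(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $w^s$-flat family is the union of a bounded number of $w$-flat families, and conversely. Apply the definition to the piece for which $\sum\tmu(Q)$ is largest.

(b) We have $(\mu w^N)_Q|Q|=w_Q^N\tmu(Q)$, and on a $w$-flat family all the numbers $w_Q$ are comparable, by Lemma \ref{weights}(c).

(c) Every family is $1$-flat, which gives the second inclusion. If $\sigma\in A_\infty$ and $\cS$ is finite and sparse, then $\widetilde\sigma(Q)\approx\sigma(Q)\approx\sigma(E_Q)$ for $Q\in\cS$. Hence $\sum_{Q\in\cS}\widetilde\sigma(Q)\lesssim\sigma(\bigcup_{Q\in\cS}Q)\approx\sum_R\widetilde\sigma(R)$, where $R$ runs over the maximal cubes of $\cS$.
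\end{proof}

The condition $\cP(w)$ will be used through the next lemma.

\begin{lemma}\label{embed}
Let $\mu\in\cP(w)$ and $f\ge0$. If $\cS$ is a finite sparse family such that $\tmu(Q)\le(\inf_Qw)\int_Qf$ for all $Q\in\cS$, then
\[
\sum_{Q\in\cS}\tmu(Q)\le4C_\mu\int_{\R^n}fw .
\]
\end{lemma}

\begin{proof}
For $t\in\Z$, the family $\cS_t=\{Q\in\cS:2^t<\inf_Qw\le2^{t+1}\}$ is $w$-flat. Let $\cS_t'$ be the disjoint subfamily given by Definition \ref{defP}. Since $w>2^t$ almost everywhere on its cubes,
\[
\sum_{Q\in\cS_t}\tmu(Q)\le C_\mu2^{t+1}\sum_{Q\in\cS_t'}\int_Qf\le C_\mu2^{t+1}\int_{\{w>2^t\}}f .
\]
Sum in $t$, using $\sum_t2^{t+1}\chi_{\{w>2^t\}}\le4w$.
\end{proof}

For the rest of this section, $\vec w$ and $v$ are as in Theorem \ref{main}, and
\[
V=v^{\frac1m},\qquad\mu=\nu V .
\]
Both $\log V$ and $\log\mu$ are in $\BMO$. Since $\nu\in A_1$, we have $\inf_Q\nu\approx\nu_Q\approx\av\nu_Q$.

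\subsection{Sufficiency of (d)}

For a sparse family $\cS$ let
\[
\mathcal A_\cS(\vec f\,)=\sum_{Q\in\cS}\prod_{i=1}^m\av{|f_i|}_Q\,\chi_Q .
\]
We use the following pointwise bound. It is due to J. M. Conde-Alonso and G. Rey \cite{CR} and to A. Lerner and F. Nazarov \cite{LN} for Calder\'on--Zygmund operators; for $\cM$ see \cite{DLP}. The sparseness constant can be taken to be $\frac12$ at the cost of increasing the number of families \cite[Section 6]{LN}.

\begin{theorem}[\cite{CR,LN,DLP}]\label{sparse}
Let $T$ be $\cM$ or an $m$-linear Calder\'on--Zygmund operator. There are constants $C$ and $J$ such that, for all bounded and compactly supported $f_1,\dots,f_m$, one can find sparse families $\cS_1,\dots,\cS_J$ with $|T(\vec f\,)|\le C\sum_{k=1}^J\mathcal A_{\cS_k}(\vec f\,)$ almost everywhere.
\end{theorem}

\begin{prop}\label{suff}
If {\rm(d)} holds, then for every sparse family $\cS$,
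\[
\mu\big(\{\mathcal A_\cS(\vec f\,)>v\}\big)\lesssim\sum_{j=1}^m\|f_j\|_{L^1(w_j)} .
\]
\end{prop}

\begin{proof}
We may assume that $f_i\ge0$ and, by monotone convergence, that $\cS$ is finite. Put $G(Q)=\prod_i\av{f_i}_Q^{1/m}$ and discard the cubes with $G(Q)=0$. For $k\in\Z$ let
\[
\cS_k=\{Q\in\cS:2^k<G(Q)\le2^{k+1}\},\qquad H_k=\sum_{Q\in\cS_k}\chi_Q,
\]
and let $X_k=\{x:V(x)\le8\cdot2^kH_k(x)^2\}$.

\emph{Step 1. The set $\{\mathcal A_\cS(\vec f\,)>v\}$ is contained in $\bigcup_kX_k$.} Suppose that $x$ is in no $X_k$, and put $y_k=8\cdot2^k/V(x)$. Then $H_k(x)<y_k^{-1/2}$, and in particular $H_k(x)=0$ unless $y_k<1$. Therefore
\[
\mathcal A_\cS(\vec f\,)(x)\le\sum_k2^{m(k+1)}H_k(x)\le4^{-m}v(x)\sum_{k:\,y_k<1}y_k^{m-\frac12}\le4^{-m}v(x)\sum_{i\ge0}2^{-\frac i2}\le v(x).
\]

\emph{Step 2. There is an $\eta>0$ such that}
\begin{equation}\label{step2}
\sum_k\mu(X_k)\lesssim\sum_{Q\in\cS}e^{-\eta|\log(V_Q/G(Q))|}\,G(Q)\,\nu(Q).
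\end{equation}
Up to a null set, $X_k$ is covered by the maximal cubes of $\cS_k$. Let $R$ be one of them. For $g\ge0$, sparseness gives
\[
\int_RH_kg\le2\sum_{Q\in\cS_k,\,Q\subset R}|E_Q|\av g_Q\le2\int_RMg,
\]
so by duality $\av{H_k^p}_R\le C_{n,p}$ for every $1<p<\infty$. Let $r>1$ be a reverse H\"older exponent for $\nu$. By the John--Nirenberg inequality we can fix $0<\eta\le1$ such that $\av{e^{2r'\eta|\log(V/V_Q)|}}_Q\lesssim1$ for all cubes $Q$.

Let $x\in X_k\cap R$ and $y=2^{-k}V(x)$, so that $y\le8H_k(x)^2$ and $H_k(x)\ge1$. If $y\le1$ then $y\le y^\eta$, and if $y>1$ then $y\le y^2y^{-\eta}$. In both cases
\[
y\le64\,H_k(x)^4e^{-\eta|\log y|}.
\]
Moreover, $|\log y|\ge|\log(V_R/G(R))|-|\log(V(x)/V_R)|-\log2$. Hence
\[
\mu(X_k\cap R)\lesssim2^ke^{-\eta|\log(V_R/G(R))|}\int_RH_k^4\,e^{\eta|\log(V/V_R)|}\,\nu .
\]
By H\"older's inequality with exponents $2r'$, $2r'$ and $r$, the last integral is at most $C\nu(R)$. Since $2^k<G(R)$, summing in $R$ and $k$ gives \eqref{step2}.

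\emph{Step 3.} For $l\in\Z$ let $\cS^l=\{Q\in\cS:2^l<V_Q/G(Q)\le2^{l+1}\}$. If $Q\in\cS^l$, then
\[
\tmu(Q)=V_Q\nu_Q|Q|\approx2^lG(Q)\nu(Q),
\]
and by \eqref{A1},
\[
G(Q)\nu(Q)\lesssim\prod_{i=1}^m\Big(\inf_Qw_i\int_Qf_i\Big)^{\frac1m}\le\max_j\Big(\inf_Qw_j\int_Qf_j\Big).
\]
So there is a constant $C$ such that $\cS^l$ is the union of $m$ families, on the $j$-th of which $\tmu(Q)\le(\inf_Qw_j)\int_QC2^lf_j$. We apply Lemma \ref{embed} to this family, with the weight $w_j$ and the function $C2^lf_j$. We get
\[
\sum_{Q\in\cS^l}G(Q)\nu(Q)\approx2^{-l}\sum_{Q\in\cS^l}\tmu(Q)\lesssim\sum_{j=1}^m\|f_j\|_{L^1(w_j)},
\]
uniformly in $l$. On $\cS^l$ the exponential factor in \eqref{step2} is comparable to $2^{-\eta|l|}$, which is summable in $l$.
\end{proof}

\noindent\textbf{Proof of (d)$\Rightarrow$(a) and (d)$\Rightarrow$(b).}
Let $\lambda>0$ and assume that no $f_i$ vanishes identically. Choose $c_i>0$ so that all the numbers $c_i\|f_i\|_{L^1(w_i)}$ are equal and $c_1\cdots c_m=1/\lambda$. Proposition \ref{suff}, applied to the functions $c_if_i$, gives
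\begin{equation}\label{homog}
\mu\big(\{\mathcal A_\cS(\vec f\,)>\lambda v\}\big)\lesssim\Big(\frac1\lambda\prod_{i=1}^m\|f_i\|_{L^1(w_i)}\Big)^{\frac1m}.
\end{equation}
This is \eqref{mix} for $\mathcal A_\cS$, uniformly in $\cS$, and Theorem \ref{sparse} finishes the proof. \qed

\subsection{Necessity of (d)}

For a finite sparse family $\cS$, let $\Sigma(\cS)=\sum_{Q\in\cS}\tmu(Q)$, and let $\alpha(\cS)$ be the largest value of $\Sigma(\cS')$ over all subfamilies $\cS'\subset\cS$ of pairwise disjoint cubes. Put
\[
\cM_\cS(\vec f\,)=\max_{Q\in\cS}\prod_{i=1}^m\av{|f_i|}_Q\,\chi_Q .
\]

\begin{lemma}\label{nec}
Let $\cS$ be finite, sparse and $w_j$-flat for some $j$. If \eqref{mix} holds for $\cM_\cS$ and nonnegative functions with constant $B$, then $\Sigma(\cS)\le CB\,\alpha(\cS)$, where $C$ does not depend on $\cS$ or $B$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(\cS)$ and $\alpha=\alpha(\cS)$. We shall construct bounded, compactly supported functions $f_i\ge0$ such that
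\begin{equation}\label{test}
\inf_Qw_i\int_Qf_i\ge\tmu(Q)\qquad\text{for all }Q\in\cS\text{ and all }i,
\end{equation}
with $\|f_j\|_{L^1(w_j)}\le4\alpha$ and $\|f_i\|_{L^1(w_i)}\le2\Sigma$ for $i\ne j$.

For $P\in\cS$, the set $F_{P,i}=\{x\in P:w_i(x)\le2\inf_Pw_i\}$ has positive measure. Let $\varphi_{P,i}=\chi_{F_{P,i}}/|F_{P,i}|$. For $i\ne j$, the function
\[
f_i=\sum_{P\in\cS}\frac{\tmu(P)}{\inf_Pw_i}\,\varphi_{P,i}
\]
has the required properties.

To define $f_j$ we use the usual max-flow min-cut construction on a tree. For $Q\in\cS$ let $\alpha_Q=\alpha(\{P\in\cS:P\subset Q\})$, so that $\alpha_Q\ge\tmu(Q)$. Let $c_Q=\alpha_Q-\sum_{Q'}\alpha_{Q'}$, where $Q'$ runs over the maximal cubes of $\cS$ strictly contained in $Q$. Then $c_Q\ge0$, and by telescoping
\[
\sum_{P\in\cS,\,P\subset Q}c_P=\alpha_Q,\qquad\sum_{P\in\cS}c_P=\alpha .
\]
Put $t=\min_{P\in\cS}\inf_Pw_j$ and $f_j=t^{-1}\sum_{P\in\cS}c_P\varphi_{P,j}$. Then $\int_Qf_j\ge\alpha_Q/t$, which gives \eqref{test} for $i=j$. Since $\cS$ is $w_j$-flat, $w_j\le4t$ on each $F_{P,j}$, and so $\|f_j\|_{L^1(w_j)}\le4\alpha$.

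Since $\prod_i(\inf_Qw_i)^{1/m}\le\nu_Q$, it follows from \eqref{test} that
\[
\prod_{i=1}^m\av{f_i}_Q^{\frac1m}\ge\frac{\mu_Q}{\nu_Q}=V_Q,\qquad Q\in\cS .
\]
Let $K=\exp(1+4\|\log V\|_{\BMO})$ and $E_Q'=\{x\in E_Q:K^{-1}V_Q<V(x)<KV_Q\}$. By Chebyshev's inequality $|E_Q'|\ge\frac14|Q|$, and hence
\[
\mu(E_Q')\ge\tfrac14K^{-1}V_Q\,|Q|\inf_Q\nu\gtrsim\tmu(Q).
\]
The sets $E'_Q$ are pairwise disjoint, and on $E_Q'$ we have $\cM_\cS(\vec f\,)\ge V_Q^m>K^{-m}v$. Therefore
\[
\Sigma\lesssim\mu\big(\{\cM_\cS(\vec f\,)>K^{-m}v\}\big)\le K\big(B\cdot4\alpha\,(2\Sigma)^{m-1}\big)^{\frac1m}.
\]
As $\Sigma$ is finite, the lemma follows.
\end{proof}

Since $\cM_\cS\le\cM$, the lemma proves (a)$\Rightarrow$(d).

\medskip

\noindent\textbf{Proof of (b)$\Rightarrow$(d).}
We use the known fact that a smoothed sparse operator is a Calder\'on--Zygmund operator. Fix a smooth $\phi$ with $\chi_{[-1/2,1/2]^n}\le\phi\le\chi_{[-1,1]^n}$. For a cube $Q$ with center $x_Q$ and side length $\ell(Q)$, let $\phi_Q(x)=\phi((x-x_Q)/\ell(Q))$. For $\cS$ finite and sparse, put
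\[
T_\cS(\vec f\,)(x)=\sum_{Q\in\cS}\phi_Q(x)\prod_{i=1}^m\frac1{|Q|}\int_{\R^n}f_i\phi_Q .
\]
Its kernel is $K_\cS(x,\vec y\,)=\sum_{Q\in\cS}|Q|^{-m}\phi_Q(x)\prod_i\phi_Q(y_i)$. Let $d=\sum_i|x-y_i|>0$. Only cubes with $\ell(Q)\gtrsim d$ contribute to $K_\cS$ or to its gradient at $(x,\vec y\,)$, and there are boundedly many such cubes of each side length. Hence $|K_\cS|\lesssim d^{-mn}$ and $|\nabla K_\cS|\lesssim d^{-mn-1}$. Also,
\[
\Big|\int T_\cS(\vec f\,)\,g\Big|\lesssim\sum_{Q\in\cS}|E_Q|\,\av{|g|}_{2Q}\prod_{i=1}^m\av{|f_i|}_{2Q}\le\int Mg\prod_{i=1}^mMf_i,
\]
so $T_\cS$ maps $L^{2m}\times\dots\times L^{2m}$ to $L^2$. All these bounds are independent of $\cS$.

Suppose that $\mu\notin\cP(w_j)$ for some $j$. Choose finite, sparse, $w_j$-flat families $\cS_k$ with $\Sigma(\cS_k)>4^k\alpha(\cS_k)$. By the uniform bounds above, $T=\sum_{k\ge1}2^{-k}T_{\cS_k}$ is an $m$-linear Calder\'on--Zygmund operator. For nonnegative functions, $\cM_{\cS_k}(\vec f\,)\le2^kT(\vec f\,)$. If $T$ satisfied \eqref{mix} with a constant $B$, Lemma \ref{nec} would give $\Sigma(\cS_k)\le CB2^k\alpha(\cS_k)$, which is false for large $k$. \qed

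\subsection{Statements (c) and (e)}

We now know that (a), (b) and (d) are equivalent for every $m\ge1$. For $m=1$ this says that if $u\in A_1$ and $\log\sigma\in\BMO$, then
\begin{equation}\label{m1}
\Big\|\frac{Mf}\sigma\Big\|_{L^{1,\infty}(u\sigma)}\lesssim\|f\|_{L^1(u)}\ \text{ for all }f\quad\Longleftrightarrow\quad u\sigma\in\cP(u).
\end{equation}
We have $u_j\in A_1$, $\log v_j\in\BMO$ and $u_jv_j=\mu$, and $\cP(u_j)=\cP(w_j)$ by Lemma \ref{propP}(a). So (c) and (d) are equivalent.

Finally, let $w_1,\dots,w_m\in A_1$. Clearly (e) implies (a). Assume (d). If $\prod_iMf_i>v$ at a point, then $\prod_i(w_iMf_i)>\mu^m$ there, and so $Mf_j>\mu/w_j$ for some $j$. By \eqref{m1} with $u=w_j$ and $\sigma=\mu/w_j$,
\[
\mu\Big(\Big\{\prod_{i=1}^mMf_i>v\Big\}\Big)\le\sum_{j=1}^m\mu\big(\{Mf_j>\mu/w_j\}\big)\lesssim\sum_{j=1}^m\|f_j\|_{L^1(w_j)} .
\]
The rescaling used for \eqref{homog} gives (e). This completes the proof of Theorem \ref{main}. \qed

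\section{Proof of Theorem \ref{expl}}

Let $\cE(w)$ be the class of weights $\mu$ such that $\mu w^{-N}\in A_\infty$ for some $N\ge0$. By Lemma \ref{weights}(c), the exponent $N$ can always be increased. Hence \eqref{H} says that $\nu v^{1/m}\in\cE(w_j)$ for all $j$, and by Lemma \ref{weights}(b) the class $\cE(w)$ is closed under geometric means. By Lemma \ref{propP},
\begin{equation}\label{incl}
A_\infty\subset\cE(w)\subset\cP(w).
\end{equation}
The following lemma says that no weight on the boundary of $\cE(w)$ belongs to $\cP(w)$.

\begin{lemma}\label{boundary}
If $\mu\in\cP(w)$ and $\mu^\theta\in\cE(w)$ for every $0<\theta<1$, then $\mu\in\cE(w)$.
\end{lemma}

\begin{proof}
Let $\kappa=\|\log\mu\|_{\BMO}$ and $D=e^{2^n\kappa}$, so that $\mu_Q\le D\mu_{\widehat Q}$ whenever $Q$ is a dyadic child of $\widehat Q$. For a cube $R$, let $\cD(R)$ be the family of its dyadic subcubes, and let
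\[
\cC(R)=\{Q\in\cD(R):\inf_Qw\le2\inf_Rw\}.
\]
This family is $w$-flat, and if it contains $Q$ then it contains all the ancestors of $Q$ in $\cD(R)$. For $\Lambda>1$, let $\cG(R,\Lambda)$ consist of the maximal cubes $Q\in\cC(R)$ such that $\mu_Q>\Lambda\mu_R$. By maximality, these cubes satisfy $\mu_Q\le D\Lambda\mu_R$.

\emph{Step 1. There is a $\Lambda>1$ such that, for all cubes $R$,}
\begin{equation}\label{decay}
\sum_{Q\in\cG(R,\Lambda)}\tmu(Q)\le\frac14\,\tmu(R).
\end{equation}
Put $a=De^{2\kappa+1}$ and fix $0<\theta<1$ so close to $1$ that
\begin{equation}\label{theta}
8C_\mu(1-\theta)\log_2a\le\tfrac12 .
\end{equation}
Suppose that \eqref{decay} fails for $\Lambda=a^L$, where $L\ge1$ is an integer, and for some cube $R$. We shall bound $L$ independently of $R$, which proves the claim.

Let $\cG_0=\{R\}$ and $\cG_k=\cG(R,a^k)$ for $1\le k\le L$. Then $a^k\mu_R\le\mu_Q\le Da^k\mu_R$ for $Q\in\cG_k$. Each $Q\in\cG_{k+1}$ is contained in a cube $P\in\cG_k$, and $\log\mu_Q-\log\mu_P\ge2\kappa+1$. Thus
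\[
(2\kappa+1)\sum_{Q\in\cG_{k+1},\,Q\subset P}|Q|\le\int_P|\log\mu-\log\mu_P|\le\kappa|P| .
\]
It follows that $\bigcup_k\cG_k$ is sparse.

Choose $N\ge0$ with $\sigma=\mu^\theta w^{-N}\in A_\infty$. Let $0\le k\le k'\le L$ and $P\in\cG_k$. The cubes $Q\in\cG_{k'}$ contained in $P$ are disjoint, and they satisfy $w_Q\approx w_P$. Therefore
\[
\sum_Q\mu_Q^\theta|Q|\lesssim w_P^N\sum_Q\sigma(Q)\le w_P^N\sigma(P)\lesssim\mu_P^\theta|P| .
\]
They also satisfy $\mu_Q\le Da^L\mu_P$. Hence
\begin{equation}\label{growth}
\sum_{Q\in\cG_{k'},\,Q\subset P}\tmu(Q)\le B\,\tmu(P),\qquad B=C_\theta\,a^{(1-\theta)L},
\end{equation}
where $C_\theta\ge1$ does not depend on $L$ or $R$.

Since \eqref{decay} fails, there is a finite family $\mathcal L\subset\cG_L$ such that the set function
\[
\lambda(P)=\sum_{Q\in\mathcal L,\,Q\subset P}\tmu(Q)
\]
satisfies $\lambda(R)>\frac14\tmu(R)$. For each $k$ we have $\sum_{P\in\cG_k}\lambda(P)=\lambda(R)$. By \eqref{growth}, applied with $P=R$, the cubes of $\cG_k$ with $\lambda(P)\le\tmu(P)/(8B)$ contribute at most $\frac18\tmu(R)\le\frac12\lambda(R)$ to this sum. Let $\cS$ be the family of all the other cubes of $\cG_1\cup\dots\cup\cG_L$. It is finite, sparse and $w$-flat, and
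\begin{equation}\label{lower}
\sum_{P\in\cS}\lambda(P)\ge\frac L2\,\lambda(R).
\end{equation}
By \eqref{growth} again, $1/(8B)<\lambda(P)/\tmu(P)\le B$ for $P\in\cS$. So $\cS$ splits into at most $4+2\log_2B$ families, on each of which $\lambda/\tmu$ varies by a factor of at most $2$. If $\mathcal F$ is one of them and $\mathcal F'$ is the disjoint subfamily given by $\mu\in\cP(w)$, then
\[
\sum_{P\in\mathcal F}\lambda(P)\le2C_\mu\sum_{P\in\mathcal F'}\lambda(P)\le2C_\mu\lambda(R).
\]
Comparing with \eqref{lower} and using \eqref{theta}, we obtain
\[
L\le4C_\mu(4+2\log_2B)\le16C_\mu+8C_\mu\log_2C_\theta+\frac L2 .
\]
Thus $L$ is bounded, and \eqref{decay} holds with $\Lambda=a^L$ for any larger integer $L$.

\emph{Step 2.} Fix $\Lambda$ as in Step 1, and now let $N$ be such that $2^{-N}D\Lambda\le\frac14$. We show that $\mu w^{-N}\in A_\infty$. Put $h(Q)=\tmu(Q)(\inf_Qw)^{-N}$. For a cube $P$, let $\operatorname{ch}(P)$ consist of the maximal cubes $Q\in\cD(P)$ such that
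\[
\mu_Q>\Lambda\mu_P\qquad\text{or}\qquad\inf_Qw>2\inf_Pw .
\]
Those which lie in $\cC(P)$ belong to $\cG(P,\Lambda)$, so by \eqref{decay} the sum of $h$ over them is at most $\frac14h(P)$. The remaining ones satisfy $\inf_Qw>2\inf_Pw$ and, by maximality, $\mu_Q\le D\Lambda\mu_P$. For them $h(Q)\le\frac14h(P)|Q|/|P|$. Altogether, $\sum_{Q\in\operatorname{ch}(P)}h(Q)\le\frac12h(P)$.

Given a cube $R$, let $\mathcal T$ be the smallest family which contains $R$, and contains $\operatorname{ch}(P)$ whenever it contains $P$. Then $\sum_{P\in\mathcal T}h(P)\le2h(R)$. For almost every $x\in R$, as $Q\in\cD(R)$ shrinks to $x$, the number $\mu_Q$ tends to $\mu(x)\in(0,\infty)$ and $\inf_Qw$ increases to a limit not exceeding $w(x)$. Such a point $x$ lies in only finitely many cubes of $\mathcal T$. If $P$ is the smallest of them, then $\mu(x)\le\Lambda\mu_P$ and $w(x)\ge\inf_Pw$. Consequently
\[
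\int_R\mu w^{-N}\le\Lambda\sum_{P\in\mathcal T}h(P)\le2\Lambda h(R)\lesssim(\mu w^{-N})_R\,|R| ,
\]
and Lemma \ref{weights}(a) applies.
\end{proof}

\begin{lemma}\label{path}
Let $\sigma\in\cE(w)$ and $b\in\BMO$. If $\sigma e^{tb}\in\cP(w)$ for every $t\in[0,1]$, then $\sigma e^b\in\cE(w)$.
\end{lemma}

\begin{proof}
The set $I=\{t\in[0,1]:\sigma e^{tb}\in\cE(w)\}$ contains $0$, and it is open in $[0,1]$ by Lemma \ref{weights}(d). It suffices to show that it is closed. Let $t_k\in I$ tend to $t$, and let $0<\theta<1$. With $s_k=\theta(t-t_k)/(1-\theta)$ we have
\[
(\sigma e^{tb})^\theta=(\sigma e^{t_kb})^\theta\,(e^{s_kb})^{1-\theta}.
\]
For large $k$ the weight $e^{s_kb}$ is in $A_\infty$, and so $(\sigma e^{tb})^\theta\in\cE(w)$. By Lemma \ref{boundary}, $t\in I$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{expl}.}
Assume \eqref{H}. Then $\log v\in\BMO$, because $\log\nu$, $\log w_j$ and the logarithms of $A_\infty$ weights are in $\BMO$. Both $\nu$ and $\nu v^{1/m}$ belong to $\cE(w_j)$, and hence so does their geometric mean $\nu v^{\theta/m}$ for $0\le\theta\le1$. By \eqref{incl}, statement (d) of Theorem \ref{main} holds for $v^\theta$.

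Conversely, if (a) holds for all the $v^\theta$, then Theorem \ref{main} gives $\nu v^{\theta/m}\in\cP(w_j)$ for all $\theta\in[0,1]$ and all $j$. Lemma \ref{path} with $\sigma=\nu$ and $b=\frac1m\log v$ shows that $\nu v^{1/m}\in\cE(w_j)$ for every $j$. \qed

\section{Proof of Corollaries \ref{power}, \ref{univ} and \ref{LOPconj}}

\noindent\textbf{Proof of Corollary \ref{power}.}
The assumptions on the $a_i$ give $\vec w\in A_{\vec1}$. Here $\mu=\nu v^{1/m}=|x|^{-\beta}$ with $\beta=(a_1+\dots+a_m+b)/m$. Recall that $|x|^{-\gamma}\in A_\infty$ for $\gamma<n$. If $a_j>0$, then $\mu w_j^{-N}\in A_\infty$ for large $N$, and so $\mu\in\cP(w_j)$ by \eqref{incl}. If $a_j=0$, then $w_j=1$. It remains to show that $\mu\in\cP(1)$ if and only if $\beta\ne n$.

If $\beta<n$, then $\mu\in A_\infty\subset\cP(1)$. If $\beta=n$, the cubes $[0,2^{-k})^n$, $1\le k\le L$, form a sparse family. No two of them are disjoint, and by scaling $\tmu$ takes the same value on all of them. Since $L$ is arbitrary, $\mu\notin\cP(1)$.

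Let $\beta>n$ and let $\cS$ be finite and sparse. Call $Q$ near if $\operatorname{dist}(0,Q)\le\ell(Q)$, and far otherwise. For near cubes $\tmu(Q)\approx\ell(Q)^{n-\beta}$, and there are boundedly many of each side length. So the sum of $\tmu$ over the near cubes of $\cS$ is bounded by a multiple of its value on a smallest one. On a far cube $R$ we have $\mu\approx\mu_R$, so $\sum_{Q\in\cS,\,Q\subset R}\tmu(Q)\lesssim\tmu(R)$ by sparseness. Thus the sum over the far cubes is bounded by a multiple of the sum over the maximal far cubes. One of these two disjoint subfamilies satisfies Definition \ref{defP}. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{univ}.}
Write $V=v^{1/m}$.

(1) Suppose that all positive powers of $v$ are in $A_\infty$, and let $\vec w\in A_{\vec1}$. Choose $p>1$ with $\nu^p\in A_\infty$. Then $\nu V=(\nu^p)^{1/p}(V^{p'})^{1/p'}\in A_\infty$, and \eqref{H} holds with $N=0$.

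For the converse, let $\rho\in A_1$ and $0\le t\le1$. Then $(1,\dots,1,\rho^{mt})\in A_{\vec1}$, and (d) with $j=1$ gives $V\rho^t\in\cP(1)$. Since $V\in A_\infty=\cE(1)$, Lemma \ref{path} shows that $V\rho\in A_\infty$ for every $\rho\in A_1$. Now suppose that $V^k\in A_\infty$, and factor $V^k=\rho\rho_0^{-N}$ as in Lemma \ref{weights}(e). Then $V^{k+1}=(V\rho)\rho_0^{-N}\in A_\infty$ by Lemma \ref{weights}(c). By induction all positive integer powers of $V$ are in $A_\infty$, and the other positive powers are covered by Lemma \ref{weights}(b).

(2) Suppose that $v^s\in A_\infty$ for $0<s<1$, and let $w_i\in A_1$. Choose $p>1$ with $w_i^p\in A_\infty$ for all $i$, and define $s\in(0,1)$ by $\frac1{ms}+\frac{m-1}{mp}=1$. Then
\[
\nu Vw_j^{-\frac1m}=(v^s)^{\frac1{ms}}\prod_{i\ne j}(w_i^p)^{\frac1{mp}}\in A_\infty,
\]
which is \eqref{H} with $N=1/m$.

For the converse, we use $\vec w=(1,\rho^t,\dots,\rho^t)$. As before, it follows that $V\rho^{(m-1)/m}\in A_\infty$ for every $\rho\in A_1$. If $v^s=\rho\rho_0^{-N}\in A_\infty$, then
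\[
v^{\frac{1+(m-1)s}m}=V\rho^{\frac{m-1}m}\rho_0^{-\frac{N(m-1)}m}\in A_\infty .
\]
Starting from $s=1/m$, the iterates of $s\mapsto(1+(m-1)s)/m$ increase to $1$, and Lemma \ref{weights}(b) finishes the proof. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{LOPconj}.}
By \eqref{m1}, the hypothesis says that $v\in\cP(1)$. If $u\in A_1$, Lemma \ref{propP} gives first $v\in\cP(u)$ and then $uv\in\cP(u)$. So \eqref{lin} holds, again by \eqref{m1}. The second assertion is proved in Appendix A. \qed

\section{A vector-valued extension of Theorem \ref{main}}

As in \cite[Section 4]{LOPi}, scalar estimates lead to vector-valued ones through the multilinear Marcinkiewicz--Zygmund inequalities of D. Carando, M. Mazzitelli and S. Ombrosi. We state only the case that we need.

\begin{theorem}[\cite{CMO}]\label{MZ}
Let $1<r\le2$, and let $S$ be a bounded $m$-linear operator from $L^1(w_1)\times\dots\times L^1(w_m)$ to $L^{1/m,\infty}(\mu)$. Then, for all sequences $\{f^i_k\}_k\subset L^1(w_i)$,
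\[
\bigg\|\Big(\sum_{k_1,\dots,k_m}|S(f^1_{k_1},\dots,f^m_{k_m})|^r\Big)^{\frac1r}\bigg\|_{L^{\frac1m,\infty}(\mu)}\le C\prod_{i=1}^m\bigg\|\Big(\sum_k|f^i_k|^r\Big)^{\frac1r}\bigg\|_{L^1(w_i)} .
\]
\end{theorem}

\begin{cor}
Let $\vec w\in A_{\vec1}$, $\log v\in\BMO$ and $1<r\le2$. The estimate
\[
\bigg\|\frac1v\Big(\sum_{k_1,\dots,k_m}|T(f^1_{k_1},\dots,f^m_{k_m})|^r\Big)^{\frac1r}\bigg\|_{L^{\frac1m,\infty}(\nu v^{\frac1m})}\le C_T\prod_{i=1}^m\bigg\|\Big(\sum_k|f^i_k|^r\Big)^{\frac1r}\bigg\|_{L^1(w_i)}
\]
holds for every $m$-linear Calder\'on--Zygmund operator $T$ if and only if $\nu v^{1/m}\in\cP(w_j)$ for all $j$. In particular, it holds under \eqref{H}.
\end{cor}

\begin{proof}
If (d) holds, then by Theorem \ref{main} the operator $S(\vec f\,)=T(\vec f\,)/v$, extended by density, satisfies the hypothesis of Theorem \ref{MZ} with $\mu=\nu v^{1/m}$. Conversely, sequences with a single term give (b), and hence (d).
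\end{proof}

\section{Appendix A. The counterexample in Corollary \ref{LOPconj}}

We work on the real line. For $k\ge1$ let
\[
I_k=\big[4^k,\,4^k(1+k^{-2})\big),\qquad J_k=\big[\tfrac124^k,\,4^{k+1}\big).
\]
Define $v=4^{-k}$ on $I_k$ and $v=1$ outside $F=\bigcup_kI_k$.

We first check \eqref{lin} for $M$ and $u=1$. By homogeneity it is enough to prove that $v(\{Mf>v\})\lesssim\|f\|_{L^1}$. Outside $F$ this is the weak type $(1,1)$ of $M$. If $\|f\|_{L^1}>\frac12$, then $v(F)=\sum_kk^{-2}\le4\|f\|_{L^1}$. Suppose that $\|f\|_{L^1}\le\frac12$. An interval which meets $I_k$ and is not contained in $J_k$ has length at least $\frac124^k$, so the average of $|f|$ over it is at most $4^{-k}$. Hence
\[
v\big(I_k\cap\{Mf>v\}\big)\le4^{-k}\big|\{M(f\chi_{J_k})>4^{-k}\}\big|\lesssim\int_{J_k}|f| .
\]
No point lies in more than two of the $J_k$, and we can sum in $k$.

Now let $g=\sum_kk^2\chi_{I_k}$. This function is locally bounded and $\int_{-r}^rg\lesssim r$ for all $r>0$, so $Mg$ is locally bounded. By the theorem of R. Coifman and R. Rochberg \cite{CoRo}, $u=(Mg)^{1/2}\in A_1$. Also, $u\ge k$ on $I_k$. The function $f=4\chi_{[0,1]}$ is in $L^1(u)$, and for $x\in I_k$ we have $Mf(x)\ge4/x>4^{-k}=v(x)$. Therefore
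\[
uv\big(\{Mf>v\}\big)\ge\sum_{k\ge1}k\,4^{-k}|I_k|=\sum_{k\ge1}\frac1k=\infty,
\]
and \eqref{lin} fails for the pair $(u,v)$. \qed

\begin{thebibliography}{99}

\bibitem{AM} K. F. Andersen and B. Muckenhoupt, \emph{Weighted weak type Hardy inequalities with applications to Hilbert transforms and maximal functions}, Studia Math. 72 (1982), 9--26.

\bibitem{CRR} M. Caldarelli and I. P. Rivera-R\'ios, \emph{A sparse approach to mixed weak type inequalities}, Math. Z. 296 (2020), 787--812.

\bibitem{CMO} D. Carando, M. Mazzitelli and S. Ombrosi, \emph{Multilinear Marcinkiewicz--Zygmund inequalities}, J. Fourier Anal. Appl. 25 (2019), 51--85.

\bibitem{CoRo} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{CR} J. M. Conde-Alonso and G. Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, Math. Ann. 365 (2016), 1111--1135.

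\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Weighted weak-type inequalities and a conjecture of Sawyer}, Int. Math. Res. Not. 2005, no. 30, 1849--1871.

\bibitem{DLP} W. Dami\'an, A. K. Lerner and C. P\'erez, \emph{Sharp weighted bounds for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. 21 (2015), 161--181.

\bibitem{DLR} C. Domingo-Salazar, M. Lacey and G. Rey, \emph{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. 48 (2016), 63--73.

\bibitem{GCRF} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland Math. Stud. 116, 1985.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. 165 (2002), 124--164.

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019), 225--265.

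\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. 220 (2009), 1222--1264.

\bibitem{LOP} K. Li, S. Ombrosi and C. P\'erez, \emph{Proof of an extension of E. Sawyer's conjecture about weighted mixed weak-type estimates}, Math. Ann. 374 (2019), 907--929; arXiv:1703.01530.

\bibitem{LOPi} K. Li, S. Ombrosi and M. B. Picardi, \emph{Weighted mixed weak-type inequalities for multilinear operators}, Studia Math. 244 (2019), 203--215; arXiv:1705.09206.

\bibitem{MOS} F. J. Mart\'in-Reyes, P. Ortega Salvador and M. D. Sarri\'on Gavil\'an, \emph{Boundedness of operators of Hardy type in $\Lambda^{p,q}$ spaces and weighted mixed inequalities for singular integral operators}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 157--170.

\bibitem{OP} S. Ombrosi and C. P\'erez, \emph{Mixed weak type estimates: examples and counterexamples related to a problem of E. Sawyer}, Colloq. Math. 145 (2016), 259--272.

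\bibitem{OPR} S. Ombrosi, C. P\'erez and J. Recchi, \emph{Quantitative weighted mixed weak-type inequalities for classical operators}, Indiana Univ. Math. J. 65 (2016), 615--640.

\bibitem{PR} C. P\'erez and E. Roure-Perdices, \emph{Sawyer-type inequalities for Lorentz spaces}, Math. Ann. 383 (2022), 493--528.

\bibitem{Pi} M. B. Picardi, \emph{Weighted mixed weak-type inequalities for multilinear fractional operators}, arXiv:1810.06680.

\bibitem{S} E. Sawyer, \emph{A weighted weak type inequality for the maximal function}, Proc. Amer. Math. Soc. 93 (1985), 610--614.

\end{thebibliography}

\end{document}
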